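\documentclass{amsart}
\newcommand{\freeprod}{{\ast_{i\in I}}G_i}
\DeclareMathOperator{\scl}{scl}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{clause}
\renewcommand{\theclause}{\thetheorem.\arabic{clause}}
\newenvironment{parts}{\begin{list}{\textup{(\theclause)}}%
{\usecounter{clause}\setlength{\leftmargin}{0.45in}\setlength{\labelwidth}{0.4in}}}%
{\end{list}}

\begin{document}

\title[Powers as Products of Few Commutators]{Powers as Products of Few
Commutators in Free Products of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20E06; Secondary 20F12, 20F65}

\begin{abstract}
The classification of commutators that are proper powers in a free product is
completed. The elements outside the conjugates of the free factors that have an
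$m$th power equal to a product of $g$ commutators, for some $m>4g-2$, are
characterized, and their stable commutator lengths are determined.
\end{abstract}

\maketitle

By a theorem of M.~P.~Sch\"utzenberger \cite{Schutz}, the only commutator in a
free group that is a proper power is the identity. L.~P.~Comerford,
C.~C.~Edmunds, and G.~Rosenberger \cite{CER} listed the cases in which a proper
power $V^m$ in a free product is a commutator. In one case, with $m=4$, they
found only that $V^2=ABC$ with $A^2=B^2=C^2=1$, and they left the
classification of such $V$ open. We give that classification, and we treat the
corresponding problem for a product of any number of commutators.

Call an element of a free product \emph{hyperbolic} if it lies in no conjugate
of a free factor. The \emph{stable commutator length} $\scl(V)$ is the infimum
of $g/m$ over all positive integers $g,m$ such that $V^m$ is a product of $g$
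commutators, and is $\infty$ if there are none. An \emph{involution} is an
element of order exactly two.

\begin{theorem}\label{main}
Let $V$ be a hyperbolic element of $G=\freeprod$. If $V^m$ is a product of
$g\ge1$ commutators and $m>4g-2$, then for some $n\ge 1$ there is a
factorization
\[ V^n=T_0T_1\cdots T_n \]
in $G$ such that $(1-2/r)\,m\le 4g-2$, where either
\begin{parts}
\item\label{one} $T_0$ has finite order $q\ge2$, each $T_i$ with $i\ge1$ is an
involution, and $r=qn$, or
\item\label{two} $T_0$ has order $3$, $4$, or $5$, $T_1$ has order $3$, each
$T_i$ with $i\ge2$ is an involution, and $r$ is $6n$, $12n$, or $30n$
respectively.
\end{parts}
Conversely, suppose that some power of $V$ has a factorization of one of these
types, and let $r(V)$ be the least value of $r$ among all such factorizations.
Then
\[ \scl(V)=\frac14-\frac1{2r(V)}. \]
In particular, $V^m$ is then a product of $g$ commutators for some $m$ and $g$
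with $m>4g-2$.
\end{theorem}

The case left open in \cite{CER} corresponds to $n=q=2$ in (\ref{one}). Its
solutions are given by the next theorem.

\begin{theorem}\label{square}
Let $V$ be a hyperbolic element of $G=\freeprod$. There are $A,B,C\in G$ with
$V^2=ABC$ and $A^2=B^2=C^2=1$ if and only if $V=XYZ$, where the triple
$(X,Y,Z)$ is obtained by a finite sequence of the moves
\[ \rho\colon(X,Y,Z)\mapsto(Y,Z,X),\qquad
\sigma\colon(X,Y,Z)\mapsto(ZXY,Z^{-1},Y^{-1}) \]
from either
\begin{parts}
\item\label{cyclic} $(DE^{-1},E,E)$ with $D,E\in G$ and $D^2=E^4=1$, or
\item\label{klein} $(QDP,DQ,PD)$ with $D,P,Q\in G$ and
$D^2=P^2=Q^2=(PQ)^2=1$.
\end{parts}
One may then take $A=XY$, $B=ZX$, and $C=YZ$.
\end{theorem}

For these elements $V^4=[BA,BC]$, where $[S,T]=S^{-1}T^{-1}ST$. Thus
Theorem~\ref{square} can be substituted for clause (1.7) of
\cite[Theorem 1]{CER}, after which every clause of that theorem describes $V$
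itself. Our two theorems have the following consequences.

\begin{corollary}\label{spectrum}
The values less than $1/4$ taken by $\scl$ on hyperbolic elements of free
products are exactly the numbers $\frac14-\frac1{2r}$ with $r=2,3,4,\dots$.
Those less than $1/6$ arise as follows, for $V$ hyperbolic.
\begin{parts}
\item\label{r2} $\scl(V)=0$ if and only if $V$ is a product of two
involutions.
\item\label{r3} $\scl(V)=1/12$ if and only if $V$ is a product of an involution
and an element of order $3$.
\item\label{r4} $\scl(V)=1/8$ if and only if $V$ is as described in
Theorem~\ref{square} and is not a product of two involutions.
\item\label{r5} $\scl(V)=3/20$ if and only if $V$ is a product of an involution
and an element of order $5$.
\end{parts}
\end{corollary}

\begin{corollary}\label{special}
Let $V$ be a hyperbolic element of $G=\freeprod$.
\begin{parts}
\item\label{noeven} If no $G_i$ contains an involution, then $\scl(V)<1/4$ if
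and only if $V$ is a product of an element of order $3$ and an element of order
$3$ or $5$.
\item\label{nofour} If no $G_i$ has a subgroup of order $4$, and $V^2=ABC$ with
$A^2=B^2=C^2=1$, then $V$ is a product of two involutions.
\item\label{modular} If $G=\mathbb Z/2\ast\mathbb Z/3$, the three smallest
possible values of $\scl(V)$ are $0$, $1/12$, and $1/6$.
\end{parts}
\end{corollary}

We compare these statements with what is known when $V$ is hyperbolic and $V^m$
is a product of $g$ commutators. The bound $m\le2g-1$ was proved by
A.~J.~Duncan and J.~Howie \cite{DH} for locally indicable factors, and by
L.~Chen \cite{Chen} and S.~V.~Ivanov and A.~A.~Klyachko \cite{IK} for
torsion-free factors. If no nontrivial element has order less than $N$, then
$\scl(V)\ge\frac12-\frac1N$ \cite{Chen} and, more precisely,
$2g\ge m-2\lfloor m/N\rfloor+1$ \cite{BK}. The least possible $g$ for given $G$
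and $m$ was found by V.~Yu.~Bereznyuk \cite{Ber}. These lower bounds are
vacuous when $N=2$. For arbitrary factors, M.~Clay, M.~Forester, and J.~Louwsma
\cite[Theorem 6.9]{CFL} showed that $\scl(V)$ is $0$ or at least $1/12$.
J.~Strietelmeier \cite{Str} recently determined the form of the elements with
$\scl(V)=1/12$, and asked whether there is a second gap. We therefore claim no
novelty for (\ref{r2}) and (\ref{r3}). Corollary~\ref{spectrum} supplies the
second gap for hyperbolic elements, namely $(1/12,1/8)$, together with every
later gap up to the first accumulation point. That the listed values occur also
follows from the known formula for a product of two letters
\cite[Theorem 2.93]{Cal}; what is new is that no others do.

The hypothesis $m>4g-2$ of Theorem~\ref{main} is sharp for every $g$. Let $G$
be the free product of three groups of order two, generated by $A$, $B$, and
$C$, and let $V=ABC$. Then $V^2=[BA,BC]$. M.~Culler \cite{Culler} showed that
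the $(2g-1)$st power of a commutator is a product of $g$ commutators, so
$V^{4g-2}$ is such a product. But no $V^n$ is a product of $n+1$ involutions,
as one sees by sending $A$, $B$, and $C$ to the generator of $\mathbb Z/2$.

With no moves at all, (\ref{cyclic}) and (\ref{klein}) yield $V=DE$ and
$V=QDPDQPD$, which are the two examples given in \cite{CER}. The moves cannot
be dispensed with, or even bounded in number.

\begin{proposition}\label{unbounded}
In $K=\langle P,Q~;~P^2=Q^2=(PQ)^2=1\rangle\ast\langle D~;~D^2=1\rangle$, the
elements $V_k=(QDPD)^kQPD$, $k\ge1$, satisfy the conditions of
Theorem~\ref{square}. The number of moves needed to obtain $V_k$ tends to
infinity with $k$.
\end{proposition}

We have not obtained a parametrization like that of Theorem~\ref{square} for
the other equations with $n\ge2$ in Theorem~\ref{main}.

We now fix notation for the proofs. For normal forms and conjugacy in free
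products we refer to \cite[Chapter IV]{LS}. As in \cite{CER}, an element of
length at least two is \emph{fully cyclically reduced} if its first and last
letters come from different factors. The assertions of both theorems are
invariant under conjugation, so we may take $V$ to be fully cyclically reduced.
Let $H_0$ be the factor containing its first letter and $H_1$ the free product
of the other factors. Then $G=H_0\ast H_1$ and
\[ V=v_0v_1\cdots v_{L-1}, \]
where $L\ge2$ is even and $v_i$ is a nontrivial element of $H_0$ or $H_1$
according as $i$ is even or odd.

A \emph{diagram} for $V$ is a nonempty finite set $\Omega$ of \emph{corners},
together with a function $p\colon\Omega\to\{0,\dots,L-1\}$ and permutations
$\nu$ and $\iota$ of $\Omega$, such that $\iota^2=1$ and, for all
$\omega\in\Omega$,
\begin{equation}\label{diagram}
p(\iota\omega)\not\equiv p(\omega)\pmod 2,\qquad
p(\nu\omega)\equiv p(\iota\omega)+1\pmod L.
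\end{equation}
Its \emph{graph} has the cycles of $\nu$ as vertices and the pairs
$\{\omega,\iota\omega\}$ as edges, such an edge joining the cycle of $\omega$
to that of $\iota\omega$. Each component of the graph is again a diagram. The
permutation $\varphi=\nu\iota$ increases $p$ by $1$ modulo $L$, so $p$ takes
each of its values equally often. The number of times is the \emph{exponent} of
the diagram.

The \emph{label} of a vertex $(\omega,\nu\omega,\dots,\nu^{d-1}\omega)$ is
$v_{p(\omega)}v_{p(\nu\omega)}\cdots v_{p(\nu^{d-1}\omega)}$, defined up to
conjugacy. The vertex is \emph{pure} if $p$ is constant on it, and
\emph{mixed} otherwise. A pure vertex with $d$ corners, on which $p=i$, has
\emph{weight} $d/q$, where $q$ is the order of $v_i$ and $d/\infty=0$. A mixed
vertex has weight $1$ if its label is trivial and weight $0$ if not. Every
vertex with trivial label thus has weight at least $1$. The \emph{cost} of a
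diagram is its number of edges minus the sum of the weights of its vertices.

The first lemma is the usual passage from an equation to a surface, due to
Culler \cite{Culler}; compare \cite[Lemma 1]{IK}.

\begin{lemma}\label{exist}
If $m\ge1$ and $V^m$ is a product of $g$ commutators, there is a diagram of
exponent $m$ and cost at most $2g-1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exist}]
Join a $K(H_0,1)$ to a $K(H_1,1)$ by an interval with midpoint $b$, obtaining a
space $M$ with $\pi_1(M,b)=G$. Represent $v_i$ by a loop that stays on the
appropriate side of $b$ and meets $b$ only at its ends. Let $S$ be the oriented
surface of genus $g$ with one boundary circle. By hypothesis there is a map
$f\colon S\to M$ under which $\partial S$ runs $m$ times through the loops
$v_0,\dots,v_{L-1}$. Make $f$ transverse to $b$, keeping it fixed on
$\partial S$. Then $f^{-1}(b)$ consists of $e=mL/2$ arcs and perhaps some
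circles.

The ends of the arcs divide $\partial S$ into $mL$ segments, which we take as
the corners. Put $p(\omega)=i$ if $\omega$ occupies the place of $v_i$, and let
$\varphi\omega$ be the segment following $\omega$. Let $\iota\omega$ be the
segment whose terminal point is joined by an arc to that of $\omega$. Since $S$
is oriented, $\omega$ and $\varphi\iota\omega$ abut one side of this arc and
$\iota\omega$ abuts the other. So (\ref{diagram}) holds with
$\nu=\varphi\iota$.

Cut $S$ along the arcs only. The boundary circles of the resulting pieces
correspond to the cycles of $\nu$, and each represents the label of its vertex.
A piece that is a disc therefore gives a vertex of weight at least $1$, and any
other piece has Euler characteristic at most $0$. The Euler characteristics of
the pieces add up to $1-2g+e$, so the total weight is at least $1-2g+e$.
\end{proof}

The second lemma is a form of Klyachko's car-crash lemma \cite{Kl}, as it is
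used in \cite{IK}. The proof is Chen's counting argument
\cite[Section 2]{Chen}.

\begin{lemma}\label{count}
A diagram of exponent $n$ with $e$ edges has at most $e-n$ mixed vertices.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{count}]
Call $\omega$ a \emph{rise} if $p(\nu\omega)>p(\omega)$. Every mixed vertex
contains a rise. Write an edge as $\{\omega,\iota\omega\}$ with $i=p(\omega)$
greater than $j=p(\iota\omega)$. Then $p(\nu\omega)=j+1\le i$, so $\omega$ is
not a rise. Also, $p(\nu\iota\omega)$ is $i+1$ if $i<L-1$ and is $0$ if
$i=L-1$, so $\iota\omega$ is a rise exactly when $i<L-1$. There are $n$ edges
with $i=L-1$, and hence $e-n$ rises.
\end{proof}

\begin{lemma}\label{tree}
If the graph of a diagram of exponent $n$ is a tree, then $V^n$ is a product of
conjugates of the vertex labels, one for each vertex, in any prescribed order.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tree}]
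Disregard $p$, and allow each corner $\omega$ to carry an arbitrary element
$x_\omega$ of $G$ in place of $v_{p(\omega)}$. We show by induction that
$\varphi$ is a single cycle and that the product of the $x_\omega$ along it is
a product of conjugates of the vertex labels, one for each vertex. This is
clear if there is one edge. Otherwise let $\lambda$ be the corner at a leaf,
and put $\omega=\iota\lambda$ and $\omega'=\nu\omega\ne\omega$. Then
$\varphi\omega=\lambda$ and $\varphi\lambda=\omega'$. Delete $\lambda$ and
$\omega$, and let $\omega'$ carry $x_\omega x_{\omega'}$. The remaining
vertices keep their labels, and the new $\varphi$ is the old one with $\omega$
and $\lambda$ skipped. The identity
$x_\omega x_\lambda x_{\omega'}=(x_\omega x_\lambda x_\omega^{-1})\,x_\omega
x_{\omega'}$ completes the induction.

In the given diagram the product along $\varphi$ is $V^n$, if we start where
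$p=0$. The factors can be reordered by means of $ST=T(T^{-1}ST)$.
\end{proof}

For the upper bound on $\scl$ we need the following special case of
\cite[Proposition 2.10]{Cal}.

\begin{lemma}\label{upper}
Let $U\in[G,G]$, and let $S$ be a compact connected oriented surface with
$h\ge1$ boundary circles and $\chi(S)\le0$. If $S$ maps to a $K(G,1)$ so that
each oriented boundary circle represents the conjugacy class of $U$, then
$\scl(U)\le-\chi(S)/(2h)$.
\end{lemma}

For Theorem~\ref{square} we use the action of $G=H_0\ast H_1$ on its
Bass--Serre tree \cite{Serre}, with distance $d$ and segments $[\,\cdot\,,
\cdot\,]$. No edge is inverted, only the identity fixes two different vertices,
and every element of finite order fixes a vertex. A product of two nontrivial
elements that fix different vertices has infinite order. The element $V$
translates a line, its axis, through distance $L$, and this is the only line
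invariant under $V^2$.

Given a vertex $o$, write $\|T\|=d(o,To)$. Call a triple $(X,Y,Z)$
\emph{admissible} if $(XY)^2=(YZ)^2=(ZX)^2=1$, and \emph{taut} if in addition
\[ \|XY\|=\|X\|+\|Y\|,\quad \|YZ\|=\|Y\|+\|Z\|,\quad \|ZX\|=\|Z\|+\|X\|. \]
Our last lemma is proved by a Nielsen-type reduction. On the three lengths it
subtracts the two smaller from the largest, as in the algorithm of P.~Arnoux
and G.~Rauzy \cite{AR}.

\begin{lemma}\label{descent}
A taut triple with $\|X\|+\|Y\|+\|Z\|>0$ is obtained by the moves $\rho$ and
$\sigma$ from a triple of the form \textup{(\ref{cyclic})} or
\textup{(\ref{klein})}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{descent}]
Put $x=\|X\|$, $y=\|Y\|$, and $z=\|Z\|$, and use induction on $x+y+z$. As
$\rho$ has order three and preserves tautness, we may assume that $x\ge y$ and
$x\ge z$. Let $U=YXZ$. The triple $(U,Z^{-1},Y^{-1})$ is carried to $(X,Y,Z)$
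by $\sigma$. It is admissible, since its three products are
\[ UZ^{-1}=YX,\qquad Z^{-1}Y^{-1}=(YZ)^{-1},\qquad Y^{-1}U=XZ. \]

Tautness and $XY=Y^{-1}X^{-1}$ show that $Xo$ and $Y^{-1}o$ both lie on
$[o,XYo]$. In the same way, $Yo$ and $Z^{-1}o$ lie on $[o,YZo]$, and $Zo$ and
$X^{-1}o$ lie on $[o,ZXo]$. Since $y\le x$, the point $Y^{-1}o$ lies on
$[o,Xo]$, at distance $y$ from $o$. Since $z\le x$, the point $Zo$ lies on
$[o,X^{-1}o]$, so $XZo$ lies on $[o,Xo]$, at distance $x-z$ from $o$. Hence
\begin{equation}\label{lengths}
\|YX\|=x-y,\qquad \|XZ\|=x-z,\qquad \|U\|=d(Y^{-1}o,XZo)=|x-y-z|.
\end{equation}

\subsection*{Case $y=z=0$}
Here $D=XY$ is an involution that does not fix $o$, while $Y^{-1}Z$ does fix
$o$. The product $D(Y^{-1}Z)=XZ$ has finite order, so $Y^{-1}Z=1$. With $E=Y=Z$
we have $E^4=(YZ)^2=1$ and $X=DE^{-1}$, as in (\ref{cyclic}).

\subsection*{Case $0<y+z\le x$}
By (\ref{lengths}), the triple $(U,Z^{-1},Y^{-1})$ is taut. Its lengths add up
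to $x$, and $0<x<x+y+z$, so the inductive hypothesis applies to it.

\subsection*{Case $x<y+z$}
The points $o$, $XZo$, $Y^{-1}o$, $Xo$ now lie on $[o,Xo]$ in that order, and
$\|U\|>0$. Applying $Y$ to the relation $XZo\in[o,Y^{-1}o]$ gives
$Uo\in[o,Yo]$. Applying $(XZ)^{-1}$ to the relation $Y^{-1}o\in[XZo,Xo]$ gives
$U^{-1}o\in[o,Z^{-1}o]$. So $Uo$ and $U^{-1}o$ both lie on $[o,YZo]$. They are
equally far from $o$, and therefore coincide. Thus $U^2$ fixes the different
vertices $o$ and $Uo$, and $U^2=1$.

Put $D=U$, $P=UZ^{-1}$, and $Q=Y^{-1}U$. Then $P^2=Q^2=1$, and
$PQ=U(YZ)^{-1}U$ also has square $1$. Solving for the original triple, we find
that $Y=DQ$, $Z=PD$, and $X=Y^{-1}UZ^{-1}=QDP$, as in (\ref{klein}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For orders $q_0,\dots,q_n\in\{2,3,\dots,\infty\}$, set
\[ \varepsilon=1-\sum_{i=0}^n\Bigl(1-\frac2{q_i}\Bigr)
=\sum_{i=0}^n\frac2{q_i}-n. \]
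A term $1-2/q_i$ is $0$ if $q_i=2$ and is at least $1/3$ otherwise. It follows
that $\varepsilon>0$ exactly when the $q_i$, suitably arranged, are the orders
allowed in (\ref{one}) or (\ref{two}). In (\ref{one}) we have
$\varepsilon=2/q$, and in (\ref{two}) we have $\varepsilon=1/3$, $1/6$, or
$1/15$. In each case $r=2n/\varepsilon$.

Suppose that $V^m$ is a product of $g$ commutators and $m>4g-2$. Take the
diagram given by Lemma~\ref{exist} and break up its pure vertices: that is,
redefine $\nu$ to be the identity on all of their corners. This does not change
$p(\nu\omega)$ for any $\omega$, so (\ref{diagram}) still holds. The exponent,
the number of edges, and the total weight are also unchanged. Every pure vertex
now has one corner, so its label is one of the letters $v_i$.

Exponent and cost are additive over components. Some component of the new
diagram therefore has exponent $n\ge1$ and cost $\kappa$ with
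\begin{equation}\label{average}
\frac{2\kappa}{n}\le\frac{4g-2}{m}<1.
\end{equation}
Let this component have $e$ edges, $u$ mixed vertices, of which $s$ have
nontrivial label, and $t$ pure vertices, whose labels have orders
$q_0,\dots,q_{t-1}$. Its Euler characteristic $\chi=t+u-e$ is at most $1$, and
$j=e-u-n$ is nonnegative by Lemma~\ref{count}. Since
$\kappa=e-u+s-\sum1/q_i$ and $e-u=t-\chi$,
\begin{equation}\label{key}
2\kappa-n=-\chi+j+2s+\sum_{i=0}^{t-1}\Bigl(1-\frac2{q_i}\Bigr).
\end{equation}
The left side is negative by (\ref{average}). On the right, $\chi$, $j$, and
$s$ are integers, and all terms after the first are nonnegative. Hence
$\chi=1$, $j=s=0$, and the final sum is less than $1$.

The component is thus a tree, its mixed vertices have trivial labels, and
$n=e-u=t-1$. By Lemma~\ref{tree}, $V^n=T_0\cdots T_n$ with $T_i$ of order
$q_i$, the orders being arranged as we please. As $\varepsilon>0$, either
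(\ref{one}) or (\ref{two}) holds. Moreover (\ref{key}) now reads
$2\kappa=n-\varepsilon$, so $2\kappa/n=1-2/r$, and (\ref{average}) gives
$(1-2/r)m\le4g-2$.

For the converse, suppose that $r(V)$ is defined. Whenever $V^m$ is a product
of $g$ commutators we have $(1-2/r(V))m\le4g-2$. Indeed, this has just been
proved if $m>4g-2$, and it is trivial otherwise. So
$\scl(V)\ge\frac14-\frac1{2r(V)}$.

Now take a factorization $V^n=T_0\cdots T_n$ with $r=r(V)$, and let $q_i$ be
the order of $T_i$. It gives a map to a $K(G,1)$ from a disc with $n+1$ holes,
under which the outer boundary represents $V^n$ and the loops around the holes
represent the $T_i$. Send the $i$th of these loops to a generator of the $i$th
factor of $\prod\mathbb Z/q_i$, and pass to the corresponding connected regular
cover, of degree $N=\prod q_i$. Over the $i$th hole lie $N/q_i$ circles. Each
represents $T_i^{q_i}=1$ and can be filled with a disc. We obtain a surface $S$
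with
\[ -\chi(S)=N\Bigl(n-\sum_{i=0}^n\frac1{q_i}\Bigr)
=\frac{N(n-\varepsilon)}2\ge0. \]
If $k$ is the least common multiple of the $q_i$, then $S$ has $N/k$ boundary
circles, each representing $V^{nk}$. This element lies in $[G,G]$ because every
$T_i^k$ is trivial. By Lemma~\ref{upper} and the homogeneity of $\scl$,
\[ \scl(V)=\frac{\scl(V^{nk})}{nk}\le\frac{-\chi(S)}{2Nn}
=\frac{n-\varepsilon}{4n}=\frac14-\frac1{2r(V)}. \]
Finally, $\scl(V)<1/4$ means that some $V^m$ is a product of $g$ commutators
with $m>4g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
The products $XY$, $YZ$, $ZX$ are $D$, $E^2$, $EDE^{-1}$ in (\ref{cyclic}), and
are $QDPDQ$, $DQPD$, $PDQDP$ in (\ref{klein}). Both triples are therefore
admissible. The move $\rho$ permutes the three products, and $\sigma$ replaces
them by $Z(XY)Z^{-1}$, $(YZ)^{-1}$, and $Y^{-1}(ZX)Y$, so both moves preserve
admissibility. Since $(XYZ)^2=(XY)(ZX)(YZ)$, the stated condition is
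sufficient.

Suppose now that $V^2=ABC$ with $A^2=B^2=C^2=1$. Among all conjugates of $V$,
all such factorizations of their squares, and all vertices $o$, choose one for
which $\|A\|+\|B\|+\|C\|$ is least. We remain free to permute $A,B,C$
cyclically, because $BCA=(AVA)^2$. Consider the path made up of the segments
\[ [o,Ao],\qquad[Ao,ABo],\qquad[ABo,V^2o] \]
and their translates under the powers of $V^2$. It is not constant, as $V^2$
fixes no vertex. We claim that it has no backtracking.

If $T^2=1$ and $\|T\|>0$, let $e_T$ be the first edge of $[o,To]$. The element
$T$ reverses this segment, so the last edge is $Te_T$, and moving $o$ across
$e_T$ lowers $\|T\|$ by $2$. If the path backtracks, we may assume after a
cyclic permutation that $\|A\|>0$ and that it does so at the end of $[o,Ao]$.
There are three possibilities. First, $\|B\|>0$ and $e_A=e_B$. Moving $o$
across this edge lowers $\|A\|+\|B\|$ by $4$ and raises $\|C\|$ by at most $2$,
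contrary to minimality. Second, $\|B\|=0$, $\|C\|>0$, and $e_A=Be_C$. The
factorization $V^2=A(BCB)B$ then has the same sum of lengths and falls under
the first possibility. Third, $\|B\|=\|C\|=0$ and $e_A=BCe_A$. Then $BC=1$, so
$V^2=A$ has finite order, which is false. This proves the claim.

The path is therefore the axis of $V$. Identify it with the real line so that
$o=0$ and $V$ acts by $\tau\mapsto\tau+L$. Then
\[ Ao=\|A\|,\qquad ABo=\|A\|+\|B\|,\qquad\|A\|+\|B\|+\|C\|=2L. \]

\subsection*{Case $\max(\|A\|,\|B\|,\|C\|)>L$}
We may assume that $\|A\|>L$. On the segment $[0,\|A\|-L]$, the element $AV$
acts by $\tau\mapsto\|A\|-L-\tau$. So $(AV)^2$ fixes an edge and is trivial.
Then $V$ is the product of the triple (\ref{cyclic}) with $D=A$ and $E=AV$.

\subsection*{Case $\max(\|A\|,\|B\|,\|C\|)\le L$}
Put $X=VC$, $Y=X^{-1}A$, and $Z=AV$. Then $XY=A$, $ZX=B$, $YZ=C$, and $XYZ=V$.
Since $X=V^{-1}AB$, the vertex $Xo$ is the point $\|A\|+\|B\|-L=L-\|C\|$ of the
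axis. Thus
\begin{gather*}
\|X\|=L-\|C\|,\qquad \|Y\|=d(Xo,Ao)=L-\|B\|,\\
\|Z\|=d(Ao,Vo)=L-\|A\|.
\end{gather*}
Adding these in pairs shows that $(X,Y,Z)$ is taut. The three lengths add up to
$L>0$, and Lemma~\ref{descent} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spectrum}]
If $\scl(V)<1/4$, then some $V^m$ is a product of $g$ commutators with $m>4g$,
and Theorem~\ref{main} shows that $\scl(V)$ has the stated form. To realize a
given $r\ge2$, let $V$ be the product of the generators of
$\mathbb Z/r\ast\mathbb Z/2$. Here $L=2$, so by (\ref{diagram}) every vertex of
a diagram is pure, and a diagram of exponent $m$ has cost $m(\frac12-\frac1r)$.
Lemma~\ref{exist} gives $\scl(V)\ge\frac14-\frac1{2r}$, and Theorem~\ref{main}
gives the reverse inequality.

The values less than $1/6$ correspond to $r=2,3,4,5$. These arise only in
(\ref{one}), with $(n,q)=(1,r)$ or with $r=4$ and $(n,q)=(2,2)$. A product of
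an involution and an element of order $4$ is covered by (\ref{cyclic}). This
proves the ``only if'' parts of (\ref{r2})--(\ref{r5}).

Conversely, the elements described in these four clauses have $r(V)$ at most
$2$, $3$, $4$, and $5$ respectively. For (\ref{r4}) this requires that none of
$A,B,C$ be trivial. If one were, $V^2$ would be a product of two involutions,
so that $\scl(V)=\frac12\scl(V^2)=0$ and $V$ would be such a product too. It
remains to see that the four descriptions are mutually exclusive.

Let $V$ be a hyperbolic element of the group generated by two finite subgroups
$F$ and $F'$ of $G$. After a conjugation, $F\le G_i$ and $F'\le WG_jW^{-1}$ for
some $i,j\in I$, where $W$ neither begins with a letter of $G_i$ nor ends with
a letter of $G_j$. A fully cyclically reduced conjugate of $V$ then has the
normal form
\[ a_1Wb_1W^{-1}\cdots a_\ell Wb_\ell W^{-1}, \]
where the letters $a_k$ and $b_k$ are conjugate to elements of $F$ and $F'$
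respectively, and $\ell=1$ if $V\in FF'$. Count the letters of order $3$, and
those of order $5$, in this word. Both counts depend only on the conjugacy
class of $V$. In (\ref{r3}) only the first is odd, and in (\ref{r5}) only the
second. In (\ref{r2}) and (\ref{r4}) both are even, since $F$ and $F'$ can be
taken to be $2$-groups: for (\ref{r4}), use $F=\langle D\rangle$ and
$F'=\langle E\rangle$ or $\langle P,Q\rangle$. The descriptions in (\ref{r2})
and (\ref{r4}) exclude each other by definition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{special}]
Every finite subgroup of $G$ is conjugate into a factor. If there are no
involutions, Theorem~\ref{main} leaves only (\ref{two}), with $n=1$ and $T_0$
of order $3$ or $5$. This is (\ref{noeven}).

If there is no subgroup of order $4$, the groups $\langle E\rangle$ and
$\langle P,Q\rangle$ in Theorem~\ref{square} have order at most $2$. Then $V$
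is an element of infinite order in a dihedral group, and (\ref{nofour})
follows.

In $\mathbb Z/2\ast\mathbb Z/3$, the value $1/8$ is excluded by (\ref{r4}) and
(\ref{nofour}), and $3/20$ by (\ref{r5}). The values $0$ and $1/12$ occur by
(\ref{r2}) and (\ref{r3}), and squaring an element with value $1/12$ gives
$1/6$. This proves (\ref{modular}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{unbounded}]
The triple $((QDPD)^kD,\,DQ,\,PD)$ has product $V_k$. It is admissible, for
$YZ=DQPD$ is conjugate to $QP$, while $XY=(QDPD)^kQ$ and $ZX=P(DQDP)^k$ are
reflections in the dihedral groups $\langle Q,DPD\rangle$ and
$\langle P,DQD\rangle$. This proves the first assertion.

Let $F=\langle P,Q\rangle$. In the cyclic word $V_k$ the letter $QP$ occurs
just once. The nearest letter of $F$ is $P$ on its left and $Q$ on its right.
Hence $V_k$ is not conjugate to its inverse, and so it lies in no subgroup
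generated by two elements of order at most $2$.

An element of $K$ obtained with at most a given number of moves has the form
$\psi(W)$. Here $W$ is one of finitely many elements of
$\mathbb Z/2\ast\mathbb Z/4$ or of $K$, and $\psi$ is a homomorphism from that
group to $K$. It suffices to show that $\psi(W)=V_k$ is possible for at most
one $k$ when $W$ is fixed.

As $K$ has no element of order $4$, our observation about $V_k$ shows that the
domain of $\psi$ is $K$ and that $\psi$ is injective on $F$. Compose $\psi$
with an inner automorphism so that $\psi(F)=F$. The involution $J=\psi(D)$ is
not in $F$. After a further conjugation by an element of $F$, its normal form
begins and ends with $D$. Now $W$ is conjugate to $a_1D\cdots a_\ell D$ with
each $a_i$ a nontrivial element of $F$, and $\ell\ge2$ because $V_k$ is not a
product of two involutions. So $V_k$ is a cyclic permutation of the fully
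cyclically reduced word
\[ \psi(a_1)J\,\psi(a_2)J\cdots\psi(a_\ell)J. \]
The letter $QP$, occurring only once, cannot be in $J$ and must be one of the
$\psi(a_i)$. If $J\ne D$, the nearest letters of $F$ on its two sides are the
last and the first letters of $F$ in $J$. These are equal because $J=J^{-1}$, a
contradiction. Therefore $J=D$ and $2k+1=\ell$, so $W$ determines $k$.
\end{proof}

\end{document}
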